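\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\SO}{SO}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Relations of arbitrary arity in the projective geometry of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a complex Grassmann variety or, more generally, an irreducible
compact Hermitian symmetric space of complex dimension at least two. We show
that the collineation group of $X$ is a maximal closed subgroup of the
symmetric group on $X$. Thus every non-trivial invariant relation, whatever its
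arity, can take the place of adjacency in Chow's theorem. The proof works over
uncountable algebraically closed fields, with characteristic $2$ excluded for
two families. For constructible relations the assumption of uncountability can
be dropped.
\end{abstract}

\section{Introduction}

In 1949 Chow \cite{Chow} determined the adjacency preserving bijections of
Grassmann varieties and of varieties of maximal isotropic subspaces. Among
these are the projective completions of Hua's spaces of rectangular, symmetric,
and alternate matrices; see \cite{Wan}. Over the complex numbers these three
families, the quadrics, and two exceptional varieties make up the irreducible
compact Hermitian symmetric spaces. Each of them is covered by lines, and its
\emph{collineations}, the permutations taking lines onto lines, are described
by a fundamental theorem \cite{Chow,Cohen}.

Many authors have shown that adjacency may be replaced by some other relation.
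Maximal distance is treated in \cite{BH,HH}, bounded distance in \cite{Lim},
and prescribed intersections in \cite{DSVM}. For polar spaces and other
buildings we refer to \cite{AVM,BVM,DSP,KVM}. All these results concern
particular relations between \emph{two} elements.

The general problem behind them is whether \emph{every} non-trivial invariant
relation, with any number of arguments, determines the geometry. In group
theoretic terms: is the collineation group maximal among the proper subgroups
of the symmetric group that are closed under pointwise convergence? For finite
projective spaces the overgroups were found by Kantor and McDonough \cite{KM},
and for other finite primitive groups by Liebeck, Praeger, and Saxl \cite{LPS},
who use the classification of finite simple groups. Infinite projective spaces
were settled by Bogomolov and Rovinsky \cite{BR}; see also Kaplan and Simon
\cite{KS}, and \cite{BM} for maximal closed groups in general. In a projective
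space the pointwise stabiliser of a line is transitive on the remaining points.
This fails in every other Grassmann variety, and we know of no earlier answer
even for the lines of complex projective $3$-space.

We answer the question affirmatively for all the varieties listed above.
Theorem~\ref{thm:main} is proved under two conditions (C1), (C2), which are
then verified for each family. The consequences for relations are
Theorems~\ref{thm:relation} and~\ref{thm:constructible}.

Our starting point is the method of Huang and Havlicek \cite{HH}. They use that
a test point sees all points of a line, with at most one exception, at the same
distance, and they show that a condition of this kind characterises adjacency.
Related criteria appear in \cite{AVM,BH,KVM}. We let the test object be a
finite set $F$, and we replace distances by the orbits of the stabiliser of $F$
in an unknown overgroup. The single exception turns into the bound
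\eqref{eq:few}, and Lemma~\ref{lem:look} is the corresponding characterisation.
Two devices are borrowed from stability theory \cite{Pillay} and proved here in
the form we need: a variant of Morley rank, and the recovery of a type from
finitely many independent realisations. Structures definable in algebraically
closed fields are also the subject of Zilber's restricted trichotomy
\cite{Castle}. We do not use it, and the relations in
Theorem~\ref{thm:relation} need not be definable.

Our argument relies on field automorphisms. It says nothing about fields that
are not algebraically closed, and for projective spaces it gives less than
\cite{BR}. We also leave open the case of the remaining varieties $G/P$.

\section{The main result}

Let $K$ be an uncountable algebraically closed field and $k$ a countable
algebraically closed subfield. Let $G$ be a simple algebraic group with Borel
subgroup $B$, and let $P\supseteq B$ be the maximal parabolic subgroup which
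omits the simple reflection $s$. All of these are defined over $k$, and
varieties are identified with their sets of $K$-points. We assume that $X=G/P$
has dimension $d\ge2$, and we embed it in the projective space of the
fundamental representation. Put $x_0=P$ and $L=\overline{Bsx_0}$. The
$G$-translates of $L$ are the \emph{lines} of $X$, and two distinct points on a
line are \emph{collinear}.

We write $G_Z$ for the stabiliser of a subset $Z$. For a line $\ell$ and a
point $y$ we let $N(\ell,y)$ be the subgroup of $G$ fixing $y$ and every point
of $\ell$. A set \emph{almost contains} a curve if it misses only finitely many
of its points. A smooth conic $C\subseteq X$ is called \emph{exceptional} if it
has no two collinear points and if the set
\[
 \{z\in X\setminus C\mid G_Cz \text{ almost contains no line}\}
\]
is finite and has no two collinear points either. We impose two conditions.

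\begin{enumerate}
\item[(C1)] $G_L$ is a maximal subgroup of $G$, or $X$ is a Grassmann variety.
\item[(C2)] Let $\ell$ be a line, $y\notin\ell$, and $z\notin\ell\cup\{y\}$.
Then the orbit $N(\ell,y)z$ almost contains a line, or else $G_L$ is maximal
and $N(\ell,y)$ has a one-parameter unipotent subgroup whose orbit through $z$
is dense in an exceptional conic.
\end{enumerate}

Condition (C2) will be needed only in the proof of the theorem. Condition (C1)
is used as follows. Let $Q$ be a proper subgroup of $G$ containing $G_L$. It is
parabolic, and $\Xi=Qx_0$ is a projective subspace on whose points and lines
$Q$ is transitive. Indeed, either $\Xi=L$, or $X$ is a Grassmann variety and
$\Xi$ is a maximal set of mutually adjacent subspaces. Consequently each line
lies in exactly one $G$-translate of $\Xi$. The unipotent radical $V$ of $Q$
fixes $\Xi$ pointwise, and
\begin{equation}\label{eq:move}
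 Vy \text{ almost contains a line for every } y\notin\Xi .
\end{equation}
To see this we may take $y=ux_0$, where the Weyl group element $u\ne1$ is
shortest in its double coset with respect to $Q$ and $P$. Then $us<u$. The root
subgroup of $-u\alpha_s$ lies in $V$, and it moves $y$ through all but one of
the points of $uL$.

For the rest of this section $H$ is a group of permutations of $X$ which
contains the permutations induced by $G$ and by $\Aut(K/k)$. The pointwise
stabiliser of a finite set $F$ is denoted by $H_F$.

Subvarieties are understood to be closed and irreducible. A subset of an
irreducible variety is \emph{thin} if it lies in a countable union of proper
closed subsets, and \emph{thick} otherwise. As $K$ is uncountable, the variety
itself is thick. A property holds for \emph{very general} points if it fails
only on a thin set.

Let $Z\subseteq X$ be a subvariety and $F\subseteq X$ a finite set. Choose a
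countable algebraically closed field $k'\supseteq k$ over which $Z$ and the
points of $F$ are defined. The subgroup $\Aut(K/k')$ of $H_F$ is transitive on
the points of $Z$ that are generic over $k'$. So a single orbit $t_Z(F)$ of
$H_F$ contains the very general points of $Z$. We call the function $t_Z$ the
\emph{type} of $Z$. For $h\in H$ and a type $t$ put $(ht)(F)=h(t(h^{-1}F))$.
Clearly $gt_Z=t_{gZ}$ for $g\in G$. We write $t\equiv_r t'$ if $t(F)=t'(F)$
whenever $|F|\le r$.

\begin{lemma}\label{lem:types}
Let $Z\subseteq X$ be a subvariety.
\begin{enumerate}
\item[\rm(a)] Let $D\subseteq G$ be irreducible and locally closed, and let
$Y=\overline{DZ}$. For each finite $F$ we have $t_{gZ}(F)=t_Y(F)$ for very
general $g\in D$.
\item[\rm(b)] Let $h\in H$, and let $S$ be a thick subset of $Z$. Then
$ht_Z=t_{Z'}$ for some subvariety $Z'\subseteq\overline{hS}$. In particular $H$
permutes the types.
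\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $k'$ as above, with $D$ defined over it too. If $g\in D$ is generic
over $k'$ and $z\in Z$ is generic over $k'(g)$, then $gz$ is generic in $Y$
over $k'$ and generic in $gZ$ over $k'(g)$. So it lies in both orbits.

(b) Call $E\subseteq X$ \emph{small} if $S\cap h^{-1}E$ is thin in $Z$.
Countable unions of small sets are small, whereas $\overline{hS}$ is not. Let
$Z'$ be a minimal closed subset of $\overline{hS}$ which is not small. It is
irreducible, and its thin subsets are small. For finite $F$ both
$Z'\setminus t_{Z'}(F)$ and $X\setminus(ht_Z)(F)$ are therefore small. They
cannot cover $Z'$, so the orbits $t_{Z'}(F)$ and $(ht_Z)(F)$ meet and hence
coincide.
\end{proof}

Every type is declared to have $\rk t\ge0$. We put $\rk t\ge j+1$ if, for each
countable $E\subseteq X$, there is a type $t'\ne t$ with $\rk t'\ge j$ which
agrees with $t$ on all finite subsets of $E$. This \emph{rank} is invariant
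under $H$.

\begin{lemma}\label{lem:rank}
All types have rank at most $d$. If $D$ is a closed connected subgroup of $G$
and $Z$ is a subvariety, then $Y=\overline{DZ}$ satisfies $t_Y=t_Z$ or
$\rk t_Y>\rk t_Z$.
\end{lemma}

\begin{proof}
Let $e(t)$ be the largest dimension of a subvariety of type $t$. Given $t$,
there is a countable algebraically closed field $k'\supseteq k$ with the
following property: if $W$ is a subvariety defined over $k'$ and $t_W\ne t$,
then $t_W$ and $t$ differ on a finite subset of $X(k')$. Such a field is
obtained as the union of an increasing sequence, since only countably many
subvarieties are defined over a countable field.

Suppose that $t'\ne t$ agrees with $t$ on the finite subsets of $X(k')$. Let
$Z'$ have type $t'$, and let $W$ be the smallest subvariety defined over $k'$
which contains $Z'$. Very general points of $Z'$ are generic in $W$ over $k'$.
Hence $t_W$ agrees with $t'$, and so with $t$, on the finite subsets of
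$X(k')$. This gives $t_W=t$ and $Z'\ne W$. Thus $e(t')<e(t)$, and induction
yields $\rk t\le e(t)\le d$.

For the second assertion assume $t_Y\ne t_Z$. As $D$ fixes $t_Y$, all types
$gt_Z$ with $g\in D$ differ from $t_Y$, and they have the rank of $t_Z$. By
Lemma~\ref{lem:types}(a), for very general $g$ they agree with $t_Y$ on the
finite subsets of any given countable set.
\end{proof}

Let $p=t_L$ be the type of our line, and from now on let $Q$ be its stabiliser
in $G$. It contains $G_L$. We fix points $x_1,x_2,\ldots$ of $L$ which are
algebraically independent over $k$. The field of definition of a finite set $F$
has transcendence degree at most $d|F|$ over $k$. Any $x_i$ which is not
algebraic over that field lies in $p(F)$. Therefore
\begin{equation}\label{eq:few}
 x_i\in p(F)\quad\text{for all but at most } d|F| \text{ indices } i.
\end{equation}

In the next two lemmas we suppose $Q\ne G$, and we use $\Xi$ and $V$ as in
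\eqref{eq:move}. The first lemma shows that whatever looks like $L$ to all test
sets of bounded size must lie in $\Xi$.

\begin{lemma}\label{lem:look}
There is an integer $r$ such that each subvariety $Z$ with $t_Z\equiv_r p$ is
contained in $\Xi$.
\end{lemma}

\begin{proof}
The groups $Q_r=\{g\in G\mid gp\equiv_r p\}$ form a decreasing sequence of
parabolic subgroups with intersection $Q$. Choose $r$ with $Q_r=Q$.

Let $t_Z\equiv_r p$. By Lemma~\ref{lem:types}(a) the same holds for
$\overline{BZ}$. So there is a $B$-stable subvariety $Y\supseteq Z$ with
$t_Y\equiv_r p$, and we take one of maximal dimension. Write
$Y=\overline{Bux_0}$ with $u$ shortest in its coset. If $u=1$ there is nothing
to prove. Otherwise $us<u$, so that $Y=\overline{DL}$ for $D=BuB$.

Put $Y'=\overline{DY}$. This subvariety is $B$-stable, and it contains $Y$
because $1\in\overline D$. From $t_Y\equiv_r t_L$ and
Lemma~\ref{lem:types}(a) we obtain $t_{Y'}\equiv_r t_{\overline{DL}}=t_Y$.
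Maximality gives $Y'=Y$. Hence $D$ stabilises $Y$, which implies
$D\subseteq Q_r=Q$ and $Y\subseteq\Xi$.
\end{proof}

Lemma~\ref{lem:types}(a) shows that $\Xi=QL$ has type $p$. Every subvariety
$Z\subseteq\Xi$ satisfies $QZ=\Xi$. So Lemma~\ref{lem:rank} gives
\begin{equation}\label{eq:inside}
 Z\subseteq\Xi \text{ and } \rk t_Z\ge\rk p\quad\Longrightarrow\quad t_Z=p .
\end{equation}
Together with Lemma~\ref{lem:types}(b) this yields, for $h\in H$ and any
subvariety $Y$ with $\rk t_Y\ge\rk p$:
\begin{equation}\label{eq:into}
 h \text{ maps a thick subset of } Y \text{ into } \Xi
 \quad\Longrightarrow\quad ht_Y=p .
\end{equation}

\begin{lemma}\label{lem:block}
Each $h\in H$ with $hp=p$ stabilises $\Xi$. For large $m$, each $h\in H$ which
fixes $x_1,\ldots,x_m$ stabilises $\Xi$.
\end{lemma}

\begin{proof}
Let $H_p$ be the stabiliser of $p$ in $H$, and let $r$ be as in
Lemma~\ref{lem:look}. Assume that $hx\notin\Xi$ for some $h\in H_p$ and
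$x\in\Xi$. We first observe:
\begin{equation}\label{eq:stay}
 \text{if } y\notin\Xi, \text{ then } hvy\notin\Xi
 \text{ for very general } v\in V.
\end{equation}
Indeed, by \eqref{eq:move} the subvariety $Y=\overline{Vy}$ equals
$\overline{V\ell}$ for a line $\ell$. So $\rk t_Y\ge\rk p$ by
Lemma~\ref{lem:rank}, whereas $t_Y\ne p$ by Lemma~\ref{lem:look}. Now
\eqref{eq:into} shows that $Y\cap h^{-1}\Xi$ is thin in $Y$, and
\eqref{eq:stay} follows.

Next we construct elements $h_m\in H_p$ with $h_mx_i\notin\Xi$ for
$1\le i\le m$, starting from $h_0=1$. If $h_mx_{m+1}\notin\Xi$, we put
$h_{m+1}=h_m$. Otherwise we multiply $h_m$ on the left by an element of $Q$ so
as to have $h_mx_{m+1}=x$. Since $V$ fixes $x$, \eqref{eq:stay} allows us to
take $h_{m+1}=hvh_m$ with a very general $v\in V$.

The group $Q$ has finitely many orbits on $X$. For large $m$, therefore, $dr+1$
of the points $h_mx_i$ lie in a single orbit outside $\Xi$. Let $Y$ be its
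closure. By Lemma~\ref{lem:look} there is a set $F$ with $|F|\le r$ and
$t_Y(F)\ne p(F)$. A very general $g\in Q$ maps all these $dr+1$ points into
$t_Y(F)$. With $f=gh_m\in H_p$ we obtain $x_i\notin p(f^{-1}F)$ for $dr+1$
indices, contrary to \eqref{eq:few}. As $H_p$ is a group, the first assertion
is proved.

Finally, let $m>2dr$, and let $h$ fix $x_1,\ldots,x_m$. Given $F$ with
$|F|\le r$, we apply \eqref{eq:few} to $F$ and to $h^{-1}F$. Some $x_i$ with
$i\le m$ then lies in both $p(F)$ and $(hp)(F)$. Hence $hp\equiv_r p$. By
Lemmas~\ref{lem:types}(b) and~\ref{lem:look}, $hp$ is the type of a subvariety
of $\Xi$, and \eqref{eq:inside} gives $hp=p$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ satisfy {\rm(C1)} and {\rm(C2)}, and let $H$ be a permutation group of
$X$ containing $G$ and $\Aut(K/k)$. Then either $H$ consists of collineations,
or $H$ is $n$-transitive for every $n$.
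\end{theorem}

\begin{proof}
\emph{Case 1: $Q=G$.} Then all lines have type $p$. Assume that $H$ is
$n$-transitive but not $(n+1)$-transitive, where $n\ge1$. Let $F$ consist of
$n$ points of $L$. The unipotent radical of $G_L$ lies in $H_F$. By
\eqref{eq:move}, applied to $G_L$, the $H_F$-orbit of any point outside $L$
almost contains a line and is thus equal to $p(F)$. So $H_F$ has an orbit with
countable complement. By $n$-transitivity this holds for every set $F$ of $n$
points. We denote that complement by $\cl F$. It contains $F$ properly, since
$H$ is not $(n+1)$-transitive.

Choose a set $F_0$ of $n-1$ points of $L$ and a point $y\notin L$. The
countable set $\cl(F_0\cup\{y\})$ is invariant under $N(L,y)$, so by (C2) it
lies in $L\cup\{y\}$. Hence it contains a point $z\in L\setminus F_0$. Applying
the unipotent radical of $G_L$, we find uncountably many $y'\notin F_0$ with
$z\in\cl(F_0\cup\{y'\})$. Since $H_{F_0}$ is transitive on $X\setminus F_0$,
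the same is true for a point $z$ which is generic in $X$ over $k(F_0)$.

However, the points of $\cl(F_0\cup\{y'\})$ have countable orbits under the
field automorphisms fixing $k(F_0,y')$, so they are algebraic over this field.
As $z$ has transcendence degree $d$ over $k(F_0)$, each $y'$ is algebraic over
$k(F_0,z)$. This leaves only countably many $y'$, a contradiction. Thus $H$ is
$n$-transitive for all $n$.

\emph{Case 2: $Q\ne G$.} We call the sets $h\Xi$ with $h\in H$ \emph{blocks},
and the $G$-translates of $\Xi$ \emph{standard} blocks. If $h\Xi$ contains
uncountably many points of a line $gL$, then $h^{-1}gp=p$ by \eqref{eq:into},
and $h\Xi=g\Xi$ by Lemma~\ref{lem:block}. Therefore
\begin{equation}\label{eq:nonstandard}
 \text{a non-standard block meets each line in a countable set.}
\end{equation}

Assume that a non-standard block exists. By Lemma~\ref{lem:block} there is a
least $m$ such that the pointwise stabiliser of $x_1,\ldots,x_m$ in $H$
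stabilises $\Xi$. Any $m$ algebraically independent points of $L$ share this
property, as they are conjugate to $x_1,\ldots,x_m$ under $\Aut(K/k)$. We
choose a non-standard block $M$, a line $\ell$, and a point $y$ as follows.

\begin{itemize}
\item If $m\ge3$, there is an $h\in H$ fixing $x_1,\ldots,x_{m-1}$ with
$M:=h\Xi\ne\Xi$. This block contains $x_1$ and $x_2$. It is non-standard,
because $\Xi$ is the only standard block containing $L$. Put $\ell=L$ and
$y=hx'$, where $x'\in L$ is generic over $k(x_1,\ldots,x_{m-1})$.
\item If $m\le2$, let $M=h\Xi$ be any non-standard block. Choose algebraically
independent points $x,x'\in L$, let $\ell$ be a line through $hx$, and put
$y=hx'$.
\end{itemize}

In both cases $N(\ell,y)$ stabilises $M$. There are uncountably many choices
for $y$, so by \eqref{eq:nonstandard} we may suppose $y\notin\ell$. Pick
$z\in M\setminus(\ell\cup\{y\})$. By \eqref{eq:nonstandard} the first
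alternative of (C2) is impossible. Hence $\Xi=L$, and $M$ almost contains an
exceptional conic $C$.

By Lemma~\ref{lem:types}(b), $h^{-1}t_C$ is the type of a subvariety of $L$. It
is not the type of a point, since all its values are uncountable. So $t_C=hp$,
and $G_C$ stabilises $M$ by Lemma~\ref{lem:block}. By \eqref{eq:nonstandard}
and the definition of an exceptional conic, $M\setminus C$ is finite and has no
two collinear points.

Keeping $M$, we can now arrange that $\ell$ meets $C$: for $m\ge3$ one of
$x_1,x_2$ lies on $C$, and for $m\le2$ we choose $x$ with $hx\in C$. We can
also take $y\in C\setminus\ell$. Apply (C2) once more to a point
$z\in M\setminus(\ell\cup\{y\})$. We obtain a one-parameter unipotent subgroup
$U$ of $N(\ell,y)$ such that $Uz\subseteq M$ is dense in a conic, which must be
$C$. So $U$ acts non-trivially on $C$ and fixes two of its points. This is
impossible.

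Thus all blocks are standard. If $\Xi=L$, this says that $H$ consists of
collineations. Otherwise $X$ is a Grassmann variety other than a projective
space. Two points are collinear precisely when they lie in a common block, so
$H$ preserves collinearity. It then preserves lines, these being the infinite
intersections of two distinct maximal sets of mutually collinear points.
\end{proof}

\section{Applications}

We consider the following varieties, always of dimension at least two.
\begin{enumerate}
\item[(I)] The Grassmann varieties, the spinor varieties, the smooth quadrics
of even dimension $\ge4$, the Cayley plane $E_6/P_1$, and the Freudenthal
variety $E_7/P_7$.
\item[(II)] In characteristic $\ne2$, the Lagrangian Grassmannians and the
smooth quadrics of odd dimension $\ge3$.
\end{enumerate}
They satisfy (C1), since $s$ is an end node of the diagram unless $X$ is a
Grassmann variety. In these varieties every projective line contained in $X$ is
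a line in our sense; see \cite{CC}.

One case of (C2) is common to all of them. Given $\ell$ and $y\notin\ell$,
choose a maximal torus $T$ stabilising both. Let $a,b$ be the weights of its
two fixed points on $\ell$, and let $c$ be the weight of $y$. These are three
distinct weights of the same length, so they do not lie on an affine line.
Hence $T$ has a one-parameter subgroup on which $a=b\ne c$, and this subgroup
lies in $N(\ell,y)$. If $z\notin\ell\cup\{y\}$ belongs to the projective plane
spanned by $\ell$ and $y$, the subgroup moves $z$ through all but two points of
the line $yz$. \emph{So it suffices to verify {\rm(C2)} for points $z$ outside
this plane.}

\subsection{Rectangular and alternate matrices, even quadrics, and the
exceptional varieties}

\begin{lemma}\label{lem:I}
The varieties in {\rm(I)} satisfy {\rm(C2)}.
\end{lemma}

\begin{proof}
The fundamental representation is minuscule. Normalise the roots by
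$(\gamma,\gamma)=2$. The root subgroup $U_\gamma$ acts by
$v\mapsto v+\tau e_\gamma v$, $\tau\in K$, where $e_\gamma$ maps the weight
space of $\nu$ onto that of $\nu+\gamma$ if $(\gamma,\nu)=-1$ and annihilates
it otherwise. A vector representing $z$ has a non-zero component of some weight
$\mu\notin\{a,b,c\}$. It is enough to find a root $\gamma$ with
\begin{equation}\label{eq:root}
 (\gamma,\mu)=-1,\qquad (\gamma,a)\ge0,\quad(\gamma,b)\ge0,\quad(\gamma,c)\ge0,
\end{equation}
for then $U_\gamma\subseteq N(\ell,y)$ moves $z$ along a line. Note that $a-b$
is a root.

\emph{Grassmann varieties.} The weights are the subsets of $\{1,\ldots,n\}$ of
a fixed size, and $a,b$ differ by one exchange. As $\mu\ne a,b$, we cannot have
$a\cap b\subseteq\mu\subseteq a\cup b$. If there is a
$j\in\mu\setminus(a\cup b)$, choose $i\in c\setminus\mu$. If there is an
$i\in(a\cap b)\setminus\mu$, choose $j\in\mu\setminus c$. In both cases
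$\gamma=\varepsilon_i-\varepsilon_j$ satisfies \eqref{eq:root}.

\emph{Spinor varieties.} The weights are the subsets $\nu$ of even size, and
$(\varepsilon_i+\varepsilon_j,\nu)=|\nu\cap\{i,j\}|-1$. We may assume
$\mu=\emptyset$. The sets $a,b$ have at least two elements each, and their
symmetric difference has two, so there is an $i\in a\cap b$. Take
$j\in c\setminus\{i\}$ and $\gamma=\varepsilon_i+\varepsilon_j$.

For the remaining varieties let $\Phi$ be the set of roots with
$(\gamma,\mu)=-1$. Any two of its members have non-negative inner product. A
weight $\nu\ne\mu$ is of the form $\mu+\beta_1+\cdots+\beta_j$ with mutually
orthogonal $\beta_i\in\Phi$. It \emph{excludes} $\gamma\in\Phi$, in the sense
that $(\gamma,\nu)<0$, precisely when $\gamma$ is orthogonal to all $\beta_i$.

\emph{Even quadrics.} Here $|\Phi|\ge4$, and each weight excludes at most one
root.

\emph{The Cayley plane.} Here $|\Phi|=16$, and each weight excludes at most
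five roots.

\emph{The Freudenthal variety.} Here $\Phi$ is the configuration of the $27$
lines on a cubic surface, orthogonal roots corresponding to intersecting lines.
A weight excludes ten roots if $j=1$, and at most one if $j\ge2$. If $j=1$ for
both $a$ and $b$, then the corresponding lines are skew and have five common
transversals. So $a$ and $b$ together exclude at most $15$ roots, and $a,b,c$
exclude at most $25$.

In each of these three cases some root of $\Phi$ remains.
\end{proof}

\subsection{Symmetric matrices and odd quadrics}

\begin{lemma}\label{lem:II}
The varieties in {\rm(II)} satisfy {\rm(C2)}.
\end{lemma}

\begin{proof}
\emph{Odd quadrics.} Let $X$ be given by a quadratic form $q$ with polar form
$(\cdot,\cdot)$ on a vector space of dimension $d+2$. We use the same letter
for a point and for a vector representing it.

First we show that the conic $C$ cut out by a non-degenerate $3$-space $W$ is
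exceptional. It has no two collinear points, and $G_C$ contains
$\SO(W)\times\SO(W^\perp)$. Let $z=z_1+z_2\in X$ with non-zero $z_1\in W$ and
$z_2\in W^\perp$. If $q(z_1)=0$, then $\SO(W)$ maps $z_1$ to all its non-zero
multiples. If $q(z_1)\ne0$, it maps $z_1$ to all vectors $z_1+\tau u$, where
$u\in W$ is a non-zero isotropic vector orthogonal to $z_1$. In both cases
$G_Cz$ almost contains a line. The points of $X$ in $W^\perp$ form a quadric of
dimension $d-3$. For $d\ge5$ it is a single orbit and contains lines. For $d=3$
it consists of two non-collinear points. So $C$ is exceptional.

Now let $E$ be the $3$-space spanned by $\ell$ and $y$, and let $z\notin E$.
Choose $u\in\ell$ orthogonal to $y$, so that $u\in E^\perp$. Since
$\dim E^\perp\ge2$, there is a $w\in E^\perp\setminus Ku$ with $(z,w)\ne0$. The
Eichler transformations
\[
 x\mapsto x+\tau(x,u)w-\tau(x,w)u-\tau^2q(w)(x,u)u,\qquad\tau\in K,
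\]
form a one-parameter unipotent subgroup of $N(\ell,y)$. If $(z,u)=0$ or
$q(w)=0$, the orbit of $z$ is dense in a line. Otherwise it is dense in a
smooth conic. The plane of this conic is not contained in $X$, as $(z,u)\ne0$,
and is therefore non-degenerate.

\emph{Lagrangian Grassmannians.} Let $\omega$ be a symplectic form in dimension
$2n\ge4$. For an isotropic subspace $A_0$ of dimension $n-2$, the Lagrangian
subspaces containing $A_0$ form a three-dimensional quadric $X_0$, on which its
stabiliser induces $\SO_5$. Every smooth conic $C\subseteq X_0$ is a
non-degenerate plane section of $X_0$, and it is exceptional in $X$. Indeed,
the transvections with centre in $A_0$ fix $X_0$ pointwise, and every point
outside $X_0$ is moved along a line by those with a suitable centre. Inside
$X_0$ the previous discussion applies with $d=3$.

The line $\ell$ consists of the Lagrangian subspaces containing an isotropic
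subspace $A$ of dimension $n-1$. Let $z$ lie outside the plane spanned by
$\ell$ and $y$. In particular $A\not\subseteq z$. We claim that there are
vectors $u\in A\setminus z$ and $v\in y\setminus z$ with $\omega(u,v)=0$.
Otherwise $y\cap u^\perp\subseteq z$ for all $u\in A\setminus z$. Then
$D=y\cap z$ is a hyperplane of $y$, and it is orthogonal to $A$. Hence $D+A$ is
a point of $\ell$, and $y$, $z$, $D+A$ lie on a line. This contradicts the
choice of $z$.

The symplectic transformations
\[
 x\mapsto x+\tau\bigl(\omega(x,u)v+\omega(x,v)u\bigr),\qquad\tau\in K,
\]
fix every Lagrangian subspace containing $u$ or $v$, so they lie in
$N(\ell,y)$. They move $z$, because $u,v\notin z$ and the characteristic is not
$2$. If $u,v$ are dependent modulo $z$, the orbit of $z$ is dense in a line. If
they are independent, it is dense in a smooth conic of the quadric $X_0$
belonging to $A_0=z\cap u^\perp\cap v^\perp$.
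\end{proof}

The collineation group is closed in $\Sym(X)$ under pointwise convergence, and
a group which is $n$-transitive for all $n$ is dense. So Theorem~\ref{thm:main}
and Lemmas~\ref{lem:I} and~\ref{lem:II} give the result announced in the
introduction.

\begin{corollary}\label{cor:maximal}
Let $X$ be a variety from {\rm(I)} or {\rm(II)} over an uncountable
algebraically closed field. Then the collineation group of $X$ is maximal among
the proper closed subgroups of $\Sym(X)$.
\end{corollary}

The restriction on the characteristic in (II) cannot be omitted.

\begin{example}
Let $K$ have characteristic $2$, and let $X$ be a smooth quadric of dimension
$2n-1\ge3$. Projection from the nucleus maps $X$ bijectively onto a projective
space, on which $G$ and $\Aut(K/k)$ act semilinearly. Hence
$\mathrm{P\Gamma L}_{2n}(K)$ acts on $X$ and contains both groups. It is
$2$-transitive, so it does not preserve collinearity on $X$, and it is not
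$3$-transitive.
\end{example}

\subsection{Invariant relations}

A relation $R\subseteq X^n$ is called \emph{trivial} if it is invariant under
all permutations of $X$. A mapping $\varphi:X\to X$ \emph{preserves $R$ in both
directions} if
\[
 (y_1,\ldots,y_n)\in R\iff(\varphi y_1,\ldots,\varphi y_n)\in R
 \qquad\text{for all } y_1,\ldots,y_n\in X.
\]

\begin{theorem}\label{thm:relation}
Let $X$ be a variety from {\rm(I)} or {\rm(II)} over an uncountable
algebraically closed field $K$. Let $R\subseteq X^n$ be a non-trivial relation
which is invariant under $G$ and under $\Aut(K/k)$ for some countable
algebraically closed subfield $k$. Then every surjection $\varphi:X\to X$
preserving $R$ in both directions is a collineation.
\end{theorem}

\begin{proof}
Call two points equivalent if replacing one by the other in any single position
of a tuple never affects membership in $R$. This equivalence relation is
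$G$-invariant, and it has more than one class because $R\ne\emptyset,X^n$.
Since $G$ acts primitively, it is equality. Points with the same image under
$\varphi$ are equivalent, so $\varphi$ is bijective. The group $H$ of all
permutations preserving $R$ in both directions is not $n$-transitive, since $R$
is non-trivial. Now apply Theorem~\ref{thm:main}.
\end{proof}

For relations given by polynomial equations and inequations, the field may be
countable.

\begin{theorem}\label{thm:constructible}
Let $X$ be a variety from {\rm(I)} or {\rm(II)} over any algebraically closed
field $K$, and let $R\subseteq X^n$ be non-trivial, constructible, and
$G$-invariant. Then the relation ``three points lie on a line'' is first-order
definable without parameters in the structure $(X,R)$. Every surjection
$X\to X$ preserving $R$ in both directions is a collineation.
\end{theorem}

\begin{proof}
We use standard facts on saturated models \cite{Marker}. Extend $K$ to an
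uncountable algebraically closed field $K'$, and let $X',R'$ be the extensions
of $X,R$. By model completeness $R'$ is non-trivial and $G$-invariant. It is
defined over a finitely generated field, so Theorem~\ref{thm:relation} applies
to it. The structure $(X',R')$ is saturated, being definable in the saturated
field $K'$ with finitely many parameters. Hence triples which satisfy the same
formulas of $(X',R')$ are conjugate under its automorphism group, and so under
a collineation.

Let $\Lambda$ be the set of triples lying on a line. It is definable in $K'$.
By saturation of $K'$, each triple in $\Lambda$ satisfies a formula of
$(X',R')$ whose solutions all lie in $\Lambda$. By saturation again, finitely
many of these countably many formulas cover $\Lambda$. Their disjunction
defines $\Lambda$, and by model completeness it does so over $K$ as well.
Finally, a surjection preserving $R$ in both directions is bijective by the
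argument given for Theorem~\ref{thm:relation}.
\end{proof}

For instance, fix any configuration of $n\ge3$ distinct points of $X$, and let
$R$ be its orbit under $G$. This relation is constructible, and it is
non-trivial because $G$ is not $3$-transitive. So a surjection which preserves
the copies of this one configuration in both directions is a collineation. The
fundamental theorems \cite{Chow,Cohen,Wan} then make the mapping explicit. On a
Grassmann variety it is induced by a semilinear bijection of the underlying
vector space onto itself or, for subspaces of half the dimension, onto its
dual.

\begin{thebibliography}{99}

\bibitem{AVM} P.~Abramenko and H.~Van Maldeghem, On opposition in spherical
buildings and twin buildings, \emph{Ann. Comb.} 4 (2000), 125--137.

\bibitem{BH} A.~Blunck and H.~Havlicek, On bijections that preserve
complementarity of subspaces, \emph{Discrete Math.} 301 (2005), 46--56.

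\bibitem{BM} M.~Bodirsky and D.~Macpherson, Reducts of structures and
maximal-closed permutation groups, \emph{J. Symb. Log.} 81 (2016), 1087--1114.

\bibitem{BR} F.~Bogomolov and M.~Rovinsky, Collineation group as a subgroup of
the symmetric group, \emph{Cent. Eur. J. Math.} 11 (2013), 17--26.

\bibitem{BVM} S.~Busch and H.~Van Maldeghem, Lines and opposition in Lie
incidence geometries of exceptional type, arXiv:2602.01110.

\bibitem{Castle} B.~Castle, Zilber's restricted trichotomy in characteristic
zero, \emph{J. Amer. Math. Soc.} 37 (2024).

\bibitem{Chow} W.-L.~Chow, On the geometry of algebraic homogeneous spaces,
\emph{Ann. of Math.} 50 (1949), 32--67.

\bibitem{Cohen} A.~M.~Cohen, Point-line characterizations of buildings, in:
\emph{Buildings and the Geometry of Diagrams}, Lecture Notes in Math. 1181,
Springer, 1986.

\bibitem{CC} A.~M.~Cohen and B.~N.~Cooperstein, Line incidence systems from
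projective varieties, \emph{Proc. Amer. Math. Soc.} 126 (1998), 2095--2102.

\bibitem{DSP} A.~De Schepper and A.~Pasini, Maps related to polar spaces
preserving an extremal Weyl distance, \emph{Comb. Theory} 5 (2025), no.~2,
paper~8.

\bibitem{DSVM} A.~De Schepper and H.~Van Maldeghem, Graphs, defined by Weyl
distance or incidence, that determine a vector space, \emph{Linear Algebra
Appl.} 449 (2014), 435--464.

\bibitem{HH} W.-l.~Huang and H.~Havlicek, Diameter preserving surjections in
the geometry of matrices, \emph{Linear Algebra Appl.} 429 (2008), 376--386.

\bibitem{KM} W.~M.~Kantor and T.~P.~McDonough, On the maximality of
$\mathrm{PSL}(d+1,q)$, $d\ge2$, \emph{J. London Math. Soc.} 8 (1974), 426.

\bibitem{KS} I.~Kaplan and P.~Simon, The affine and projective groups are
maximal, \emph{Trans. Amer. Math. Soc.} 368 (2016), 5229--5245.

\bibitem{KVM} A.~Kasikova and H.~Van Maldeghem, Vertex opposition in spherical
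buildings, \emph{Des. Codes Cryptogr.} 68 (2013), 285--318.

\bibitem{LPS} M.~W.~Liebeck, C.~E.~Praeger, and J.~Saxl, A classification of
the maximal subgroups of the finite alternating and symmetric groups,
\emph{J. Algebra} 111 (1987), 365--383.

\bibitem{Lim} M.-H.~Lim, Surjections on Grassmannians preserving pairs of
elements with bounded distance, \emph{Linear Algebra Appl.} 432 (2010),
1703--1707.

\bibitem{Marker} D.~Marker, \emph{Model Theory: An Introduction}, Springer,
2002.

\bibitem{Pillay} A.~Pillay, \emph{Geometric Stability Theory}, Oxford
University Press, 1996.

\bibitem{Wan} Z.-X.~Wan, \emph{Geometry of Matrices}, World Scientific, 1996.

\end{thebibliography}

\end{document}
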